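# Multitransgression and the regulators of Beilinson and Borel from one path of connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main statements of N. Dan's *Multitransgression and regulators*: the multitransgression formula, the identification of the resulting cocycle with Beilinson's regulator, and Burgos's theorem that Borel's regulator is twice Beilinson's. All three come from one path of connections. Dan's forms are the homogeneous parts of its Chern–Simons form. The whole path computes Borel's class and its first half computes Beilinson's. The identification with Beilinson's class reduces to an average over the unitary group.

## 1. Statements

Fix $r,m\ge1$. Put $G=GL_m(\mathbb C)$, $K=U(m)$ and $\mathbb R(r)=(2\pi i)^r\mathbb R$. We identify $\mathbb C/\mathbb R(r)$ with $\mathbb R(r-1)$ using $\mathbb C=\mathbb R(r)\oplus\mathbb R(r-1)$.

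Let $\varphi$ be a symmetric, conjugation-invariant $r$-linear form on $M_m(\mathbb C)$. Write $A^{\langle j\rangle}$ for an argument $A$ repeated $j$ times, and $\varphi(A)$ for $\varphi(A^{\langle r\rangle})$.

Let $E$ be a holomorphic bundle of rank $m$ on a complex manifold $X$. Let $h$ be a smooth family of Hermitian metrics on $E$, parametrised by a real manifold $T$. On $X\times T$ we have $d=d_X+d_T$, with $d_X=d'+d''$. Let $\nabla=\nabla'+\nabla''$ be the Chern connection along $X$. Using graded commutators, set

$$N=h^{-1}d_Th,\qquad R=\nabla^2,\qquad P=[\nabla'',N],\qquad Q=[\nabla',N],\qquad S=N^2.$$

Put $\alpha=\varphi(R)$ and

$$\alpha^{(n)}=\sum(-1)^{k+q}\,\frac{r!\,(k+p)!\,(k+q)!}{j!\,k!\,p!\,q!}\;\varphi\big(R^{\langle j\rangle},N,S^{\langle k\rangle},P^{\langle p\rangle},Q^{\langle q\rangle}\big).\tag{1}$$

The sum is over $j,k,p,q\ge0$ with $j+k+p+q=r-1$ and $2k+p+q+1=n$.

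**Theorem 1** ([Da, Theorem 1.1]). *We have $d'd''\alpha^{(1)}+d_T\alpha=0$. For $n\ge2$,*

$$d_X\alpha^{(n)}+n\,d_T\alpha^{(n-1)}=n!\binom rn\Big(\varphi\big(R^{\langle r-n\rangle},P^{\langle n\rangle}\big)-(-1)^n\varphi\big(R^{\langle r-n\rangle},Q^{\langle n\rangle}\big)\Big),\tag{2}$$

*where the right side is zero if $n>r$.*

Two combinatorial factors are missing from the formulas printed in [Da]. They are restored here, and §6 shows that they are necessary.

For the regulators, take $\varphi(A)=\operatorname{Tr}((-A)^r)/r!$, which gives the Chern character. Fix a positive definite Hermitian matrix $H$. For $g_0,\dots,g_n\in G$ and $t$ in the standard simplex $\Delta^n$, put

$$h_t=\sum_{i=0}^n t_i\,(g_i^{-1})^*Hg_i^{-1}.\tag{3}$$

Taking $X$ to be a point and $T=\Delta^{2r-1}$ gives Dan's homogeneous cochain

$$c_r(g_0,\dots,g_{2r-1})=\frac1{2\,(2r-1)!}\int_{\Delta^{2r-1}}\alpha^{(2r-1)}=-\frac{(r-1)!}{2\,(2r-1)!}\int_{\Delta^{2r-1}}\operatorname{Tr}\big((h_t^{-1}dh_t)^{2r-1}\big).\tag{4}$$

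Let $G^\delta$ be $G$ with the discrete topology. Let $\mathrm{Be}_r$ and $\mathrm{Bo}_r$ in $H^{2r-1}(G^\delta,\mathbb R(r-1))$ be Beilinson's class and the normalised Borel class. Their definitions are recalled in §4 and §5. As $m\to\infty$, evaluating them on the Hurewicz image of $K_{2r-1}(\mathbb C)$ gives the two regulators.

**Theorem 2** ([Da, Theorem 2.2]). *For every $m$ and $H$, the cochain $c_r$ is a cocycle representing $\mathrm{Be}_r$. Hence Dan's map $K_n(\mathbb C)\to H^{2r-n}_{\mathcal D}(\operatorname{Spec}\mathbb C,\mathbb R(r))$ is Beilinson's regulator.*

The second sentence follows from the first, because the target is zero unless $n=2r-1$.

**Theorem 3** ([Bu]; [Da, Theorem 3.1]). *We have $\mathrm{Bo}_r=2\,\mathrm{Be}_r$. Hence the normalised Borel regulator is twice Beilinson's regulator.*

## 2. Earlier proofs and what is new

The first identity of Theorem 1 goes back to Bott and Chern [BC]. Dan states the full theorem without proof. He sketches Theorem 2 by a bisimplicial homotopy to Wang's higher Bott–Chern forms, followed by the comparison theorem of Burgos and Wang [BW]. He then obtains Theorem 3 from Hamida's formula for the Borel regulator [Ha].

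Beilinson proved Theorem 3 up to a rational factor ([Be]; see [Ra]). Dupont, Hain and Zucker [DHZ] proved that Borel's class is twice the Cheeger–Simons class, but left the comparison with Beilinson's class as a conjecture. Burgos [Bu] obtained the factor 2 by working out Beilinson's argument in a monograph.

The shortest complete proof I know is Tamme's [T1, T2]. It constructs a relative Chern character on relative K-theory and compares it with Beilinson's regulator through refined, Hodge-filtered characteristic classes. Bunke and Tamme [BT] represent Beilinson's regulator by Chern–Weil and transgression forms, using geometries that satisfy growth conditions at infinity. The works [BW, T1, BT] also treat general smooth varieties.

The theorems are therefore known. To my knowledge, the following two steps of the proof are new.

1. The sum $\sum_n\alpha^{(n)}/n!$ is identified with a single Chern–Simons form. The coefficients in (1) are beta integrals, and (2) is the usual transgression formula sorted by degree.
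2. The explicit cocycle is compared with Beilinson's class in the two-term complex $\mathbb R(r)\to\mathcal O$ on $BG$. There a class is determined by its topological part, so the behaviour of the forms at infinity never has to be examined. This removes the need for logarithmic forms, Weil algebras, relative K-theory and the Burgos–Wang theorem.

The ingredients are borrowed. Transgressing to a unitary or adjoint connection is standard; see [BL, DHZ, BT]. The lemma in §4 is Weyl's unitary trick, and is a holomorphic version of the simplest case of Bott's computation [Bt]. Beilinson classes in holomorphic group cohomology appear in [Br]. A related splitting of a Chern–Simons form by type, for a single metric, appears in [Tk].

Beyond the definitions of the regulators, we use only Cartan's Theorem B and Dupont's simplicial versions of the de Rham, Chern–Weil and van Est maps. These are stated where they are used. Dan's further application to the Grassmannian polylogarithm is not treated here.

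## 3. Proof of Theorem 1

On the pull-back of $E$ to $X\times T$, consider the connections

$$D_u=\nabla+d_T+uN\qquad(0\le u\le1),$$

with curvatures $F_u=D_u^2$.

In a local holomorphic frame we have the equalities of operators

$$\nabla''=d'',\qquad \nabla'=h^{-1}\circ d'\circ h,\qquad d_T+N=h^{-1}\circ d_T\circ h.$$

Hence $[d_T,\nabla'']=0$, $[d_T+N,\nabla']=0$ and $(d_T+N)^2=0$. It follows that $[d_T,\nabla]=-Q$ and $[d_T,N]=-S$. Therefore

$$F_u=R+uP-(1-u)Q-u(1-u)S.\tag{5}$$

The 2-forms $R,P,Q,S$ have degrees $0,1,1,2$ along $T$, and types $(1,1),(0,1),(1,0),(0,0)$ along $X$.

Define

$$\tau_s=r\int_0^s\varphi\big(N,F_u^{\langle r-1\rangle}\big)\,du.$$

Since $[D_u,F_u]=0$ and $\partial_uF_u=[D_u,N]$, we have the usual Chern–Weil and Chern–Simons identities

$$d\varphi(F_s)=0,\qquad d\tau_s=\varphi(F_s)-\varphi(F_0).\tag{6}$$

Insert (5) into $\tau_1$ and expand by the multinomial theorem. The term $\varphi(R^{\langle j\rangle},N,S^{\langle k\rangle},P^{\langle p\rangle},Q^{\langle q\rangle})$ has $T$-degree $n=2k+p+q+1$. Its coefficient is

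$$(-1)^{k+q}\frac{r!}{j!\,k!\,p!\,q!}\int_0^1u^{k+p}(1-u)^{k+q}\,du=(-1)^{k+q}\frac{r!}{j!\,k!\,p!\,q!}\cdot\frac{(k+p)!\,(k+q)!}{n!}.$$

Thus $\tau_1=\sum_n\alpha^{(n)}/n!$, and (6) becomes

$$d\sum_n\frac{\alpha^{(n)}}{n!}=\varphi(R+P)-\varphi(R-Q).$$

The part of $T$-degree $n$, multiplied by $n!$, is (2).

The part of $T$-degree 1 and type $(r-1,r)$ is $d''\alpha^{(1)}=r\varphi(R^{\langle r-1\rangle},P)$. So the closed form $\varphi(F_1)=\varphi(R+P)$ equals $\alpha+d''\alpha^{(1)}$ up to terms of $T$-degree at least 2. The part of $d\varphi(F_1)=0$ of $T$-degree 1 is then $d_T\alpha+d'd''\alpha^{(1)}=0$. ∎

## 4. Proof of Theorem 2

### Beilinson's class

Let $B$ be the classifying simplicial variety of $G$, with its universal bundle $E$:

$$B_n=G\backslash G^{n+1}\cong G^n,\qquad E_n=G\backslash(G^{n+1}\times\mathbb C^m).$$

The $i$-th face map omits $g_i$. Let $B^\delta$ be the same simplicial set, viewed as a zero-dimensional simplicial manifold, and let $e:B^\delta\to B$ be the natural map.

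The Chern character $\mathrm{ch}_r(E)\in H^{2r}(B,\mathbb R(r))$ has a unique lift to the Deligne–Beilinson group $H^{2r}_{\mathcal D}(B,\mathbb R(r))$. By definition [Be, Bu], $\mathrm{Be}_r$ is the pull-back of this lift to

$$H^{2r}_{\mathcal D}(B^\delta,\mathbb R(r))=H^{2r-1}(G^\delta,\mathbb C/\mathbb R(r)).$$

Forgetting the conditions at infinity maps Deligne–Beilinson cohomology naturally to the hypercohomology of the analytic complex $\mathbb R(r)\to\mathcal O\to\Omega^1\to\dots\to\Omega^{r-1}$; see [EV]. That complex projects onto

$$\mathcal C=[\,\mathbb R(r)\to\mathcal O\,].$$

Neither step changes the underlying topological class, and neither changes anything in dimension zero. Hence

$$\mathrm{Be}_r=e^*x\quad\text{for some }x\in\mathbb H^{2r}(B,\mathcal C)\text{ lifting }\mathrm{ch}_r(E).\tag{7}$$

This is all we use about Beilinson's class.

### The lift is unique

**Lemma.** *We have $H^n(B,\mathcal O)=0$ for $n\ge1$. Consequently $\mathrm{ch}_r(E)$ has only one lift to $\mathbb H^{2r}(B,\mathcal C)$.*

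*Proof.* Each $B_n$ is Stein, so $\mathcal O$ has no higher cohomology on it, by Cartan's Theorem B. Thus $H^*(B,\mathcal O)$ is computed by the holomorphic functions $f(g_0,\dots,g_n)$ invariant under the diagonal left action of $G$, with the usual alternating coboundary $\delta$.

Let $f$ be a cocycle of degree $n\ge1$. Using the Haar probability measure on $K$, set

$$f'(g_0,\dots,g_{n-1})=\int_Kf(k,g_0,\dots,g_{n-1})\,dk.$$

Then $f'$ is holomorphic and $K$-invariant. The holomorphic function $g\mapsto f'(gg_0,\dots,gg_{n-1})$ is constant on $K$, which is a real form of the connected group $G$. It is therefore constant on $G$, so $f'$ is $G$-invariant. Integrating $(\delta f)(k,g_0,\dots,g_n)=0$ over $k\in K$ gives $f=\delta f'$.

The second assertion follows from the exact sequence

$$H^{2r-1}(B,\mathcal O)\to\mathbb H^{2r}(B,\mathcal C)\to H^{2r}(B,\mathbb R(r)).\qquad∎$$

### Simplicial forms

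It remains to write down any one lift. A *simplicial form* on $B$ is a family of forms on the spaces $\Delta^n\times B_n$ that is compatible with the face maps. Simplicial connections on $E$ are defined in the same way. We use two standard facts.

- Integration over simplices is a natural quasi-isomorphism from simplicial forms to the total complex of forms on the $B_n$. This holds for real forms, and separately for each type $(p,q)$ along $B_n$. See [D1, Theorem 2.3], and [T2, §1.1] for the statement with types.
- If $D$ is a simplicial connection on $E$, then $\varphi(D^2)$ represents $\mathrm{ch}_r(E)$. See [D1, D2].

Let $J$ consist of the simplicial forms whose components all have type $(p,q)$ with $p\ge1$. By the first fact and the de Rham and Dolbeault resolutions, $\mathbb R(r)$-valued simplicial forms compute $H^*(B,\mathbb R(r))$, and complex simplicial forms modulo $J$ compute $H^*(B,\mathcal O)$.

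Taking the cone, a class in $\mathbb H^{2r}(B,\mathcal C)$ is given by a pair $(a,b)$ of simplicial forms, of degrees $2r$ and $2r-1$, such that

$$a\text{ is closed and }\mathbb R(r)\text{-valued},\qquad db\equiv a\pmod J.\tag{8}$$

This class lifts $[a]$. On $B^\delta$ we have $J=0$, and the pull-back of the class is represented by the cocycle $\int_{\Delta^{2r-1}}b$ modulo $\mathbb R(r)$.

### Half of the path gives a lift

Formula (3) defines a family of metrics on $E_n$ parametrised by $\Delta^n$. On the face $t_i=0$ it does not involve $g_i$. The construction of §3 commutes with holomorphic maps in $X$ and smooth maps in $T$. Applied with $X=B_n$ and $T=\Delta^n$, it therefore gives simplicial connections $D_u$ and simplicial forms $\tau_s$. We observe two things.

- The connection $D_{1/2}$ is unitary. Along $X$ it is the Chern connection. Along $T$ we have $d_Th=\frac12N^*h+\frac12hN$. Since $\varphi$ is real on self-adjoint arguments and $F_{1/2}$ is skew-adjoint, $\varphi(F_{1/2})$ is $\mathbb R(r)$-valued.
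- The curvature $F_0=R-Q$ has only the types $(1,1)$ and $(1,0)$. Hence $\varphi(F_0)\in J$.

By (6), the pair $(\varphi(F_{1/2}),\tau_{1/2})$ satisfies (8), and it lifts $\mathrm{ch}_r(E)$. By the Lemma it represents the class $x$ of (7). So $\mathrm{Be}_r$ is represented by $\int_{\Delta^{2r-1}}e^*\tau_{1/2}$ modulo $\mathbb R(r)$.

On $B^\delta$ we have $R=P=Q=0$. Thus $F_u=-u(1-u)N^2$, which is symmetric under $u\mapsto1-u$. Therefore, on $B^\delta$,

$$\tau_{1/2}=\tfrac12\tau_1=\frac{\alpha^{(2r-1)}}{2\,(2r-1)!}.$$

This is the integrand of (4). It is already $\mathbb R(r-1)$-valued, because $N$ takes self-adjoint values and $N^2=\frac12[N,N]$ takes skew-adjoint values. Hence $c_r$ is a cocycle representing $\mathrm{Be}_r$. ∎

In particular, the class of $c_r$ is independent of $H$ and compatible with $GL_m\subset GL_{m+1}$, since this is true of $\mathrm{Be}_r$.

## 5. Proof of Theorem 3

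### Borel's class

The normalised Borel class is obtained from $\mathrm{ch}_r(E)$ in three steps [Bo, Bu, DHZ].

*(i) Suspension.* Identify $G$ with $B_1$ by $g\mapsto(1,g)$. Pull $\mathrm{ch}_r(E)$ back along the map $\Sigma G\to|B|$ given by $\Delta^1\times B_1$. This gives a class in $H^{2r-1}(G,\mathbb C)=H^{2r-1}(K,\mathbb C)$. On simplicial forms, the operation is integration over $\Delta^1$.

*(ii) Compact duality.* The compact dual of $G/K$ is $(K\times K)/K=K$. Both are real forms of $(G\times G)/G$, which we identify with $G$ by $(a,b)\mapsto ab^{-1}$. Here $G$ sits in its complexification $G\times G$ by $g\mapsto(g,(g^*)^{-1})$, so $G/K$ embeds by $gK\mapsto gg^*$.

A class on $K$ is represented by the restriction of a unique bi-invariant holomorphic form on $G$. Restricting that form to $G/K$ gives a $G$-invariant form. This is the usual isomorphism

$$H^*(K,\mathbb C)=H^*(\mathfrak k\oplus\mathfrak k,\mathfrak k;\mathbb C)\cong H^*(\mathfrak g,\mathfrak k;\mathbb C).$$

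*(iii) The van Est map.* An invariant $n$-form $\beta$ on $G/K$ gives the class in $H^n(G^\delta,\mathbb C)$ of

$$(g_0,\dots,g_n)\longmapsto\int_{\Delta(g_0,\dots,g_n)}\beta.$$

Here $\Delta(g_0,\dots,g_n)$ is a $G$-equivariant, face-compatible family of smooth simplices with vertices $g_iK$; see [D1] and [D2, Chapter 9]. The choice of family does not matter. Indeed, $G/K$ is a convex cone on which $G$ acts linearly, so any two families are equivariantly homotopic.

### The computation

Let $\theta=g^{-1}dg$ and $\iota(g)=g^{-1}$. Consider the bi-invariant holomorphic form

$$\omega=r\int_0^1\varphi\big(\theta,(-u(1-u)\theta^2)^{\langle r-1\rangle}\big)\,du=-\frac{(r-1)!}{(2r-1)!}\operatorname{Tr}(\theta^{2r-1}).$$

Viewing $h_t$ as a map $\Delta^{2r-1}\to G$, formula (4) says that $2c_r=\int_{\Delta^{2r-1}}h_t^*\omega$.

For step (i), use the simplicial connection $\sum t_i\nabla_i$, where $\nabla_i$ is the flat connection on $E_n$ that makes the frame $g_i$ parallel. On $\Delta^1\times B_1$, in the frame $g_0=1$ and with $u=t_1$, this connection is $d+u\,\iota^*\theta$. Its curvature is

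$$du\wedge\iota^*\theta-u(1-u)\,\iota^*\theta^2.$$

Applying $\varphi$ and integrating over $\Delta^1$ shows that the suspension is represented by $\iota^*\omega$.

Step (ii) therefore gives the pull-back of $\omega$ under $gK\mapsto(gg^*)^{-1}$. This map identifies $G/K$ with the cone of positive definite Hermitian matrices.

For step (iii), use the straight simplices in this cone. They are exactly the simplices (3) with $H=1$. Hence $\mathrm{Bo}_r$ is represented by $\int h_t^*\omega=2c_r$. By Theorem 2, $\mathrm{Bo}_r=2\,\mathrm{Be}_r$. ∎

## 6. Normalisations

**The factors in Theorem 1.** In [Da], the coefficient in (1) has $(k+p+q+1)!$ in place of $r!/j!=\binom rj(k+p+q+1)!$. The factor $n!\binom rn$ in (2) is also absent there. To see that both are needed, take a line bundle, $r=2$ and $\varphi(A,A')=AA'$.

- The printed definition gives $\alpha^{(1)}=RN$ instead of $2RN$. Then $d'd''\alpha^{(1)}+d_T\alpha=\frac12d_T\alpha$, which is nonzero for $h=e^{t|z|^2}$ on $\mathbb C^2\times\mathbb R$.
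- Both definitions give $\alpha^{(2)}=2N(P-Q)$. For $n=2$, the part of type $(0,2)$ of the left side of (2) is then $2P^2$, rather than $P^2$. It is nonzero for $h=\exp(t_1|z_1|^2+t_2|z_2|^2)$.

When $n=2r-1$, only $j=p=q=0$ occurs in (1). So the corrections do not affect the cocycle (4) or Theorems 2 and 3.

**Coordinates.** Dan describes a simplex by a chain of isomorphisms $\varphi_1,\dots,\varphi_n$. In our coordinates $\varphi_i=g_i^{-1}g_{i-1}$, and his metric is (3) in the frame $g_0$. The matrices called $g_i$ in [Da, §3] are our $(g_i^{-1})^*$.

**Signs.** Simplices are oriented by $dt_1\wedge\dots\wedge dt_n$. Sign conventions for cones and suspensions vary in the literature. Those used here give the usual $\mathrm{Be}_1(g)=\log|\det g|$ and $\mathrm{Bo}_1(g)=\log|\det g|^2$.
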